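# The sharp integrability exponent in the second boundary value problem for the prescribed affine mean curvature and Abreu equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the second boundary value problem for $U^{ij}w_{ij}=f$, $w=(\det D^2u)^{\theta-1}$, with $\theta<1/n$. Solvability for arbitrary $f\in L^p$ was known for $p>n$ and $\theta\ge0$. We prove that it holds if and only if $1/p\le\theta+1/n$, and we obtain global $W^{4,p}$ estimates, including at the critical exponent. For the prescribed affine mean curvature equation the condition is $p\ge n(n+2)/(2n+2)$. For $f\le0$ the sharp range is $p>n/2$. The main tool is a Faber–Krahn inequality for the linearized Monge–Ampère operator that involves the Hessian determinant only on the support of the test function.

## 1. Introduction

Throughout, $n\ge2$, $\theta<1/n$, and $\Omega\subset\mathbb R^n$ is a bounded, uniformly convex domain with $C^{3,1}$ boundary. We study
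$$
\begin{cases}
U^{ij}w_{ij}=f,\quad w=(\det D^2u)^{\theta-1}&\text{in }\Omega,\\
u=\varphi,\quad w=\psi&\text{on }\partial\Omega,
\end{cases}\tag{1.1}
$$
where $(U^{ij})$ is the cofactor matrix of $D^2u$. For $\theta=1/(n+2)$ this is the prescribed affine mean curvature problem of Trudinger and Wang [TW1]. For $\theta=0$ the equation is Abreu's.

A *solution* is a function $u\in C^2(\overline\Omega)$ with $D^2u>0$ on $\overline\Omega$ and $w\in W^{2,1}(\Omega)$ that satisfies the equation almost everywhere and the boundary conditions pointwise. Every uniformly convex $W^{4,p}$ solution with $p>n/2$ is a solution in this sense.

### Previous results

Existence, uniqueness and $W^{4,p}$ estimates were known in the following cases.

- Trudinger and Wang [TW2]: $0<\theta<1/n$, $f\in L^\infty$ and $f\le0$.
- Le [L1]: $\theta<1/n$, $f\in L^p$ with $p>n$, and $f\le0$.
- Chau and Weinkove [CW]: $0<\theta<1/n$, $f\in L^p$ with $p>n$, and $f^+\in L^r$ with $r>1/\theta$. They asked for the weakest assumption on $f$.
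- Le [L2]: $0\le\theta<1/n$ and any $f\in L^p$ with $p>n$. For $\theta<0$ the result also requires $\|f^+\|_{L^n}$ to be small.

To my knowledge, [L2] is the best previous result. Both [CW] and [L2] also treat some non-power nonlinearities, which are not considered here.

In [L2, §1.2], singular solutions $|x|^a$ are given in support of the optimality of $p>n$ and $\theta\ge0$. They cover certain pairs $(p,\theta)$ with $p<n$ or $\theta<0$, including constant $f$ when $\theta<-1/n$. All these pairs satisfy $1/p>\theta+1/n$. For a fixed nonzero $\theta\in[-1/n,1/n)$, such as $1/(n+2)$, they leave the threshold undetermined.

### New results

For $-1/n\le\theta<1/n$ set
$$
q=\frac{n}{1+n\theta}\in\Big(\frac n2,\infty\Big].
$$
For $1<r\le\infty$ we use the weak $L^r$ norm
$$
[g]_r=\sup_{E\subset\Omega,\ |E|>0}|E|^{\frac1r-1}\int_E|g|\ \le\ \|g\|_{L^r(\Omega)}.
$$

**Theorem 1.** *Let $n/2<p<\infty$ and $0<\gamma<1$. Let $\varphi\in W^{4,p}(\Omega)\cap C^{3,\gamma}(\overline\Omega)$, let $\psi\in W^{2,p}(\Omega)$ with $\min_{\partial\Omega}\psi>0$, and let $f\in L^p(\Omega)$. Assume one of the following:*

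- *(a) $-1/n\le\theta<1/n$ and $[f^+]_q<\infty$;*
- *(b) $\theta<1/n$ and $f\le0$.*

*Then (1.1) has a unique solution, and*
$$
\|u\|_{W^{4,p}(\Omega)}\le C,\qquad C^{-1}I\le D^2u\le CI .
$$
*The constant $C$ depends only on $n,\theta,p,\gamma,\Omega$, on $\min_{\partial\Omega}\psi$, on the stated norms of $\varphi,\psi,f$, and in case (a) on $[f^+]_q$.*

If $p>n$, the condition $\varphi\in C^{3,\gamma}$ holds automatically with $\gamma=1-n/p$. So Theorem 1 contains the results listed above. The next theorem shows that its exponents are sharp, and that $\varphi\in W^{4,p}$ alone is not enough when $p<n$.

**Theorem 2.** *Let $\Omega$ be the unit ball and $\psi=1$. Problem (1.1) has no solution in each of the following cases.*

1. *$\varphi=0$ and $f=A|x|^{-\sigma}$, where $0\le\sigma<n$, $\sigma>1+n\theta$, and $A$ is sufficiently large.*
2. *$\varphi=0$, for a certain $f\in L^{n/2}$ with $f\le0$.*
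3. *$f=0$, for a certain $\varphi\in C^{2,1}(\overline\Omega)$ that belongs to $W^{4,p}$ for all $p<n$.*

**Corollary 3.** *Let $\theta<1/n$ and $1\le p\le\infty$. Problem (1.1) is solvable for all smooth $\Omega$, $\varphi$, $\psi>0$ and all $f\in L^p(\Omega)$ if and only if*
$$
\frac1p\le\theta+\frac1n .
$$

*Proof.* Sufficiency follows from Theorem 1(a). If the inequality fails, apply Theorem 2(1). Take $\max\{0,1+n\theta\}<\sigma<n/p$ when $p<\infty$, and $\sigma=0$ when $p=\infty$. ∎

Thus the affine mean curvature can be prescribed arbitrarily in $L^p$ exactly when $p\ge\frac{n(n+2)}{2(n+1)}$. For surfaces this is $p\ge4/3$, in place of $p>2$. For Abreu's equation the endpoint $p=n$ is included. For $-1/n\le\theta<0$, solvability without a smallness condition is new even for smooth $f$.

The difficulty is to bound $\det D^2u$ from both sides. The earlier proofs use the Aleksandrov–Bakelman–Pucci (ABP) estimate, which needs $f\in L^n$. Maximum principles with $L^p$ data, $p>n/2$, are available [LN], as is the Monge–Ampère Sobolev inequality of Tian and Wang [TiW]. But they presuppose control of the Monge–Ampère measure throughout the domain, which is what we need to prove. The following inequality breaks this circle.

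**Theorem 4.** *Let $u$ be smooth with $D^2u>0$ on an open convex set $\mathcal O\subset\mathbb R^n$. Let $\zeta\not\equiv0$ be Lipschitz with compact support in $\mathcal O$, and let $E=\{\zeta\ne0\}$. Then*
$$
\Big(\inf_E\det D^2u\Big)\int\zeta^2\le C_n\big(|E|\,|Du(E)|\big)^{1/n}\int U^{ij}\zeta_i\zeta_j .
$$
*In particular, if $\lambda\le\det D^2u\le\kappa\lambda$ on $E$, then*
$$
\lambda^{\frac{n-1}n}\int\zeta^2\le C_n\kappa^{1/n}|E|^{2/n}\int U^{ij}\zeta_i\zeta_j .\tag{1.2}
$$

No bound on the determinant outside $E$ is assumed, and the shape of $E$ is arbitrary. For a solution of (1.1), the determinant is automatically pinched on each band $\{t<w<2t\}$, so (1.2) applies there.

## 2. Preliminaries

Write
$$
d=\det D^2u,\qquad (u^{ij})=(D^2u)^{-1},\qquad Q(\zeta)=\int U^{ij}\zeta_i\zeta_j .
$$
Recall that $\partial_iU^{ij}=0$. Besides classical elliptic theory [GT], we use two known results. In both, $\varphi\in C^{3,\gamma}(\overline\Omega)$, and the constants may depend on $n,\gamma,\Omega$ and $\|\varphi\|_{C^{3,\gamma}}$.

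**(MA)** ([TW2, Theorem 1.1]; see also [S].) Let $0<\alpha<1$ and let $g\in C^\alpha(\overline\Omega)$ be positive. The unique convex solution of $\det D^2u=g$ in $\Omega$, $u=\varphi$ on $\partial\Omega$, belongs to $C^{2,\alpha}(\overline\Omega)$. Its norm is bounded in terms of $\alpha$, $\min g$ and $\|g\|_{C^\alpha}$.

**(LMA)** ([LN, Lemma 1.5, Theorem 1.7 and §2.1]; the quadratic separation assumed there holds by [S, Proposition 3.2].) Let $u\in C^2(\overline\Omega)$ be convex, with $u=\varphi$ on $\partial\Omega$ and $0<\lambda\le d\le\Lambda$. Let $v\in W^{2,n}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ solve $U^{ij}v_{ij}=g$. For $p>n/2$ and $0<\alpha<1$,
$$
\|v\|_{C^\beta(\overline\Omega)}\le C\big(\|v\|_{C^\alpha(\partial\Omega)}+\|g\|_{L^p(\Omega)}\big),
$$
where $\beta\in(0,1)$ and $C$ depend also on $\lambda,\Lambda,p,\alpha$.

Let $\nu$ be the outer unit normal and $\mathrm{II}>0$ the second fundamental form of $\partial\Omega$. Write $|_T$ for restriction to the tangent space. If $\eta\in C^2(\overline\Omega)$ vanishes on $\partial\Omega$, then on $\partial\Omega$
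$$
D^2\eta|_T=\eta_\nu\,\mathrm{II},\qquad U^{\nu\nu}:=U^{ij}\nu_i\nu_j=\det(D^2u|_T).\tag{2.1}
$$
For such $\eta$, any $u\in C^2(\overline\Omega)$ and any $v\in W^{2,1}(\Omega)$,
$$
\int_\Omega\eta\,U^{ij}v_{ij}=\int_\Omega v\,U^{ij}\eta_{ij}-\int_{\partial\Omega}v\,U^{\nu\nu}\eta_\nu .\tag{2.2}
$$
For smooth $u$ and $v$ this is two integrations by parts. The general case follows by approximating $u$ in $C^2$ and $v$ in $W^{2,1}$.

The next argument is that of [TW2, Lemma 7.1]. We repeat it because our class of solutions is larger.

**Lemma 5.** *For $f\in L^1(\Omega)$, problem (1.1) has at most one solution.*

*Proof.* Let $u_0,u_1$ be solutions and $\eta=u_1-u_0$. By (2.2),
$$
\int_\Omega(w_1U_1^{ij}-w_0U_0^{ij})\eta_{ij}=\int_{\partial\Omega}\psi\,(U_1^{\nu\nu}-U_0^{\nu\nu})\eta_\nu .
$$
The right side is nonnegative by (2.1).

We have $wU=\Phi(D^2u)$ with $\Phi(M)=(\det M)^\theta M^{-1}$. For $M>0$, symmetric $H\ne0$ and $N=M^{-1/2}HM^{-1/2}$,
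$$
\operatorname{tr}\big(D\Phi(M)[H]\,H\big)=(\det M)^\theta\big(\theta(\operatorname{tr}N)^2-\operatorname{tr}(N^2)\big)<0,
$$
because $\theta<1/n$. So the integrand on the left is negative wherever $D^2\eta\ne0$. Hence $\eta$ is affine, and therefore zero. ∎

## 3. The Faber–Krahn inequality

We apply the ABP method on sections, as in [CG], both to $u$ and to its Legendre transform. (The ABP estimate in Legendre coordinates was used for (1.1) in [L2].) Each of the two estimates involves the unknown geometry of a section. In their product this geometry enters only through a volume product, which is bounded below.

### Three elementary facts

*Picone's inequality.* Let $A$ be a smooth field of symmetric positive definite matrices, let $V>0$ be smooth, and let $\zeta$ be Lipschitz with compact support. Then
$$
\int A\,D\zeta\cdot D\zeta\ge\int\frac{-\operatorname{div}(A\,DV)}{V}\,\zeta^2 .\tag{3.1}
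$$
Indeed, $A\,D\zeta\cdot D\zeta-A\,DV\cdot D(\zeta^2/V)=V^2A\,D(\zeta/V)\cdot D(\zeta/V)\ge0$.

*The volume product.* Let $K$ be a convex body with $0$ in its interior, and let $K^\circ=\{\xi:\xi\cdot x\le1\text{ for all }x\in K\}$. Then
$$
|K|\,|K^\circ|\ge c_n.\tag{3.2}
$$
The product is invariant under invertible linear maps. By John's lemma we may assume that $K$ contains a ball of radius $1/n$ and lies in a ball of radius $1$. Then $K\subset\overline B_2(0)$, so $K^\circ\supset B_{1/2}(0)$.

*An ABP estimate.* Let $G$ be a bounded open set, let $y_0\in G$, and let $N$ be a continuous field of symmetric positive definite matrices on $G$. Suppose that $h>0$ and $z\in C^2(G)\cap C(\overline G)$ satisfy
$$
z\ge0\text{ on }\partial G,\qquad z(y_0)=-\alpha<0,\qquad\operatorname{tr}(N^{-1}D^2z)\le 2n/h .
$$
If $P$ is a convex body with $\xi\cdot(y-y_0)\le1$ for all $\xi\in P$ and $y\in G$, then
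$$
\alpha^n|P|\le(2/h)^n\int_G\det N .\tag{3.3}
$$
To see this, let $0<\alpha'<\alpha$ and $\xi\in\alpha'P$. The function $z(y)-\xi\cdot(y-y_0)$ is at least $-\alpha'$ on $\partial G$, so it has an interior minimum. Hence $\alpha'P\subset Dz(\{D^2z\ge0\})$. Where $D^2z\ge0$, the arithmetic–geometric mean inequality gives $\det D^2z\le(2/h)^n\det N$. The area formula now yields (3.3).

### Proof of Theorem 4

The function $(|\zeta|-\varepsilon)_+$ has compact support in some smooth open set $E'\Subset E$. Letting $\varepsilon\to0$, we see that it suffices to prove the inequality when $E\Subset\mathcal O$ is a smooth open set and $\zeta$ has compact support in $E$.

**Step 1: two operators.** Define
$$
Lv=u^{ij}v_{ij}=d^{-1}\partial_i(U^{ij}v_j),\qquad\tilde Lv=\partial_i(u^{ij}v_j).
$$
The map $y=Du(x)$ is a diffeomorphism of $\mathcal O$ onto its image. If $v=V\circ Du$, then $u^{ij}v_j=V_{y_i}\circ Du$, and therefore
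$$
\tilde Lv=u_{ij}V_{y_iy_j}.\tag{3.4}
$$
For $h>0$ let $v,\tilde v\in C^\infty(\overline E)$ solve
$$
v-hLv=1,\qquad\tilde v-h\tilde L\tilde v=1\quad\text{in }E,\qquad v=\tilde v=0\quad\text{on }\partial E .
$$
By the maximum principle, $0<v,\tilde v\le1$ in $E$.

**Step 2: a bound for the product.** We claim that
$$
v\tilde v\le \frac{C_n}{h}\big(|E|\,|Du(E)|\big)^{1/n}\quad\text{in }E.\tag{3.5}
$$
Fix $x_0\in E$ and put
$$
b(x)=u(x)-u(x_0)-Du(x_0)\cdot(x-x_0),
$$
$$
\tilde b(x)=u(x_0)-u(x)-Du(x)\cdot(x_0-x).
$$
Both functions are nonnegative and vanish at $x_0$. Clearly $Lb=n$. Since $u^{ij}\tilde b_j=(x-x_0)_i$, also $\tilde L\tilde b=n$. The convexity inequality $u(x)-u(x')\ge Du(x')\cdot(x-x')$ gives
$$
(x-x_0)\cdot\big(Du(x')-Du(x_0)\big)\le b(x)+\tilde b(x')\qquad(x,x'\in\mathcal O).\tag{3.6}
$$

Let $G=E\cap\{b<h\}$ and $\tilde G=E\cap\{\tilde b<h\}$. Let $K$ be the closed convex hull of $G-x_0$.

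The function $z=b/h-v$ is nonnegative on $\partial G$, since at each boundary point either $v=0$ or $b=h$. Moreover $z(x_0)=-v(x_0)$ and $Lz=(n+1-v)/h\le2n/h$. Applying (3.3) with $N=D^2u$ and $P=K^\circ$ gives
$$
v(x_0)^n|K^\circ|\le(2/h)^n|Du(E)| .
$$

Next regard $\tilde b/h-\tilde v$ as a function of $y\in Du(\tilde G)$. By (3.4), it satisfies the hypotheses of (3.3) with $y_0=Du(x_0)$ and $N=(D^2u)^{-1}$. By (3.6) we may take $P=K/(2h)$. Since $\int_{Du(\tilde G)}\det N\,dy=|\tilde G|$, we get
$$
\tilde v(x_0)^n(2h)^{-n}|K|\le(2/h)^n|E| .
$$
Multiplying the two estimates and using (3.2) proves (3.5).

**Step 3: conclusion.** Choose $h=4C_n(|E||Du(E)|)^{1/n}$. Then $v\tilde v\le1/4$, so $1/v+1/\tilde v\ge4$. Let $\lambda=\inf_Ed$. Two applications of (3.1) give
$$
Q(\zeta)\ge\frac1h\int\Big(\frac1v-1\Big)\zeta^2d\ge\frac\lambda h\int\Big(\frac1v-1\Big)\zeta^2,
$$
$$
Q(\zeta)\ge\lambda\int u^{ij}\zeta_i\zeta_j\ge\frac\lambda h\int\Big(\frac1{\tilde v}-1\Big)\zeta^2 .
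$$
Adding them yields $Q(\zeta)\ge(\lambda/h)\int\zeta^2$, which is the first assertion. Inequality (1.2) follows because $|Du(E)|=\int_Ed$. ∎

### A maximum principle

**Lemma 6.** *Let $u\in C^\infty(\Omega)$ with $D^2u>0$, and let $n/2<r\le\infty$. Suppose that $v\in C^\infty(\Omega)\cap C(\overline\Omega)$ satisfies $-U^{ij}v_{ij}\le g$, where $g\ge0$ and $[g]_r<\infty$. Let $s_0>\max_{\partial\Omega}v$, and assume $\lambda\le d\le\kappa\lambda$ on $\{v>s_0\}$. Then*
$$
\max v\le s_0+C(n,r,\kappa)\,\lambda^{-\frac{n-1}n}[g]_r\,|\{v>s_0\}|^{\frac2n-\frac1r}.
$$

*Proof.* Put $\omega(s)=|\{v>s\}|$ and $\varepsilon=2/n-1/r>0$. For $t>s\ge s_0$ take $\zeta=\min\{(v-s)_+,t-s\}$. Then
$$
Q(\zeta)=\int U^{ij}v_i\zeta_j\le\int g\zeta\le(t-s)[g]_r\,\omega(s)^{1-1/r}.
$$
Also $\int\zeta^2\ge(t-s)^2\omega(t)$. So (1.2) gives
$$
(t-s)\,\omega(t)\le B\,\omega(s)^{1+\varepsilon},\qquad B=C_n\kappa^{1/n}\lambda^{-\frac{n-1}n}[g]_r .
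$$
By Stampacchia's iteration lemma [KS, Chapter II, Lemma B.1], $\omega$ vanishes at $s_0+2^{1+1/\varepsilon}B\,\omega(s_0)^\varepsilon$. ∎

## 4. Bounds for the Hessian determinant

**Proposition 7.** *Let $u\in C^\infty(\Omega)$ be a solution of (1.1), where $f\in L^p$ with $p>n/2$, and assume (a) or (b). Then $c\le w\le C$. The positive constants depend only on $n,\theta,p,\Omega$, $\|\varphi\|_{C^2(\overline\Omega)}$, $\min_{\partial\Omega}\psi$, $\max_{\partial\Omega}\psi$, $\|f\|_{L^p}$, and in case (a) on $[f^+]_q$.*

All constants in this section have this dependence. Set
$$
k=\frac1{1-\theta}>0,\qquad\delta=\frac1n-\theta>0 .
$$
Then
$$
d=w^{-k},\qquad k\,\frac{n-1}n=1-k\delta .\tag{4.1}
$$

### 4.1. The total mass

We first show that
$$
\int_\Omega d+\|u\|_{L^\infty}\le C.\tag{4.2}
$$
This is a variant of [CW, Lemma 2.2] and [L2, Lemma 2.2] that uses only the $C^2$ norm of $\varphi$.

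Fix $\rho\in C^2(\overline\Omega)$ with $\rho=0$ on $\partial\Omega$ and $D^2\rho\ge I$; such a function exists by (MA). Let $A=1+\max\|D^2\varphi\|$ and
$$
z=u-\varphi+A\rho,\qquad\eta=u-\varphi-A\rho .
$$
Both functions vanish on $\partial\Omega$. They satisfy $D^2z\ge D^2u$ and $D^2\eta\le D^2u-I$. In particular $z$ is convex and $z_\nu\ge0$. Put $S=\int_{\partial\Omega}z_\nu^n$.

Apply (2.1) and (2.2) with $v=1$ and with $z$ in place of both $u$ and $\eta$. This gives
$$
\int_\Omega d\le\int_\Omega\det D^2z=\frac1n\int_{\partial\Omega}z_\nu^n\det\mathrm{II}\le CS .
$$
Aleksandrov's maximum principle then gives $\|z\|_\infty\le CS^{1/n}$. Hence $\|u\|_\infty+\|\eta\|_\infty\le C(1+S^{1/n})$.

On $\partial\Omega$ we have $D^2u|_T=z_\nu\mathrm{II}+O(1)$ and $\eta_\nu=z_\nu+O(1)$. Therefore $\psi U^{\nu\nu}\eta_\nu\ge cz_\nu^n-C$. In $\Omega$,
$$
wU^{ij}\eta_{ij}\le w(nd-\operatorname{tr}U)\le n\big(d^\theta-d^{\theta-1/n}\big)\le nd^{1/n}.
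$$
For the last inequality, consider $d\le1$ and $d\ge1$ separately. Now (2.2) with $v=w$ gives
$$
cS-C\le n\int_\Omega d^{1/n}+\|f\|_{L^1}\|\eta\|_\infty\le C(1+S^{1/n}).
$$
Since $n\ge2$, we get $S\le C$, and (4.2) follows.

### 4.2. The upper bound for $w$

Let $M=\max w$. We may assume $M>2\max_{\partial\Omega}\psi$. On $\{w>M/2\}$ we have $M^{-k}\le d\le2^kM^{-k}$. Lemma 6 with $v=w$, $g=|f|$ and $r=p$, together with (4.1), gives
$$
M/2\le CM^{1-k\delta}.
$$
Hence $M\le C$.

### 4.3. The lower bound for $w$

In case (b) the maximum principle gives $w\ge\min_{\partial\Omega}\psi$. Assume (a), and note that
$$
\frac2n-\frac1q=\delta .
$$
Let $q'$ be the exponent conjugate to $q$. Define
$$
t_*=\min w,\qquad t_0=\tfrac12\min_{\partial\Omega}\psi,\qquad t_j=2^{-j}t_0,
$$
$$
m(t)=|\{w<t\}|,\qquad a_j=t_j^{-k}m(t_j).
$$
We may assume $4t_*\le t_0$. Let $J\ge0$ be the largest integer with $t_J\ge4t_*$. It suffices to bound $J$.

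Because $q$ is the critical exponent, Lemma 6 alone does not bound $t_*$. We derive three inequalities for $(a_j)$ that together bound $J$. We shall use the following energy estimate. For $0<t\le t_0$, testing the equation with $(t-w)_+$ gives
$$
Q\big((t-w)_+\big)=\int f\,(t-w)_+\le Ct\,m(t)^{1-1/q}.\tag{4.3}
$$

**Step 1: summability.** Summing a geometric series and using (4.2),
$$
\sum_{j\ge0}a_j=\int_\Omega\sum_{j:\,t_j>w(x)}t_j^{-k}\,dx\le C\int_\Omega w^{-k}\le C.\tag{4.4}
$$

**Step 2: a geometric lower bound.** Apply Lemma 6 with $v=-w$, $g=f^+$, $r=q$ and $s_0=-2t_*$. We may take $\lambda=(2t_*)^{-k}$ and $\kappa=2^k$. By (4.1),
$$
t_*\le Ct_*^{1-k\delta}m(2t_*)^\delta .
$$
Consequently
$$
\int_{\{w<2t_*\}}d\ge(2t_*)^{-k}m(2t_*)\ge c .
$$

Let $V=1+\max u-u$. Then $1\le V\le C$ by (4.2), and $-\partial_i(U^{ij}V_j)=nd$. For $4t_*\le t\le t_0$ we have $t-w\ge t/2$ on $\{w<2t_*\}$. So (3.1) gives
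$$
Q\big((t-w)_+\big)\ge c\int(t-w)_+^2\,d\ge ct^2 .
$$
Comparing with (4.3), we find $m(t)\ge ct^{q'}$. Hence
$$
a_j\ge c\,2^{-q'j}\qquad(0\le j\le J).\tag{4.5}
$$

**Step 3: a superlinear recursion.** Let $\chi$ be a Lipschitz function that equals $1$ on $[1/2,1]$, vanishes outside $(1/4,2)$, and satisfies $|\chi'|\le4$. For $j\ge1$ put $t=t_j$ and $\zeta=\chi(w/t)$.

On $\{\zeta\ne0\}$ we have $(2t)^{-k}\le d\le8^k(2t)^{-k}$. Also $Q(\zeta)\le16t^{-2}Q((2t-w)_+)$. So (1.2) and (4.3) give
$$
t^{-k\frac{n-1}n}\big(m(t)-m(t/2)\big)\le Cm(2t)^{2/n}Q(\zeta)\le Ct^{-1}m(2t)^{1+\delta}.
$$
By (4.1), this reads $m(t)-m(t/2)\le Ct^{-k\delta}m(2t)^{1+\delta}$. Multiplying by $t^{-k}$, we obtain
$$
a_j\le2^{-k}a_{j+1}+Ca_{j-1}^{1+\delta}\qquad(j\ge1).\tag{4.6}
$$

**Step 4: conclusion.** We claim that for any nonnegative sequence, (4.4)–(4.6) bound $J$ in terms of $c,C,k,\delta,q'$ alone.

Suppose not. Then there are sequences satisfying these inequalities with the same constants and with $J\to\infty$. A diagonal subsequence converges termwise to a sequence $(a_j)$ that satisfies (4.4), (4.6), and $a_j\ge c2^{-q'j}$ for *every* $j$.

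Put $A_j=\sup_{i\ge j}a_i>0$. By (4.4), $A_j\to0$. Taking suprema in (4.6) gives
$$
(1-2^{-k})A_j\le CA_{j-1}^{1+\delta}.
$$
Hence $A_j/A_{j-1}\to0$, so $A_j$ decays faster than every geometric sequence. This contradicts $A_j\ge c2^{-q'j}$.

Thus $J\le C$, and $t_*>t_{J+1}/4\ge c$. This proves Proposition 7. ∎

## 5. Proof of Theorem 1

Uniqueness is Lemma 5. For existence we follow the degree argument of [TW1, TW2].

### 5.1. A priori estimates

Let $u$ be a solution that is smooth in $\Omega$. Proposition 7 bounds $d$ from both sides. Since $p>n/2$, the function $\psi$ is Hölder continuous, so (LMA) bounds $w$ in $C^\beta(\overline\Omega)$. Then (MA), applied to $\det D^2u=w^{-k}$, bounds $u$ in $C^{2,\beta}(\overline\Omega)$.

The operator $U^{ij}\partial_{ij}$ is therefore uniformly elliptic with Hölder coefficients. The global $W^{2,p}$ estimate [GT, Chapter 9] now applies. Altogether,
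$$
C^{-1}I\le D^2u\le CI,\qquad\|u\|_{C^{2,\beta}(\overline\Omega)}+\|w\|_{W^{2,p}(\Omega)}\le C,\tag{5.1}
$$
with constants as in Theorem 1.

### 5.2. Existence

First suppose $f,\psi\in C^\infty(\overline\Omega)$. For large $R$ let
$$
\mathcal D=\{v\in C^{1/2}(\overline\Omega):\ \min v>1/R,\ \|v\|_{C^{1/2}}<R\}.
$$
For $v\in\overline{\mathcal D}$, use (MA) to solve $\det D^2u=v^{-k}$ with $u=\varphi$ on $\partial\Omega$. For $\tau\in[0,1]$, let $T_\tau v$ be the solution $w$ of the linear problem
$$
U^{ij}w_{ij}=\tau f\ \text{ in }\Omega,\qquad w=\tau\psi+1-\tau\ \text{ on }\partial\Omega .
$$
The functions $u$ are bounded in $C^{2,1/2}$, and the functions $T_\tau v$ are bounded in $W^{2,s}$ for every $s<\infty$. Together with uniqueness for the two Dirichlet problems, this shows that $(\tau,v)\mapsto T_\tau v$ is continuous and compact into $C^{1/2}(\overline\Omega)$.

A fixed point of $T_\tau$ gives a solution of (1.1) with data $(\tau f,\varphi,\tau\psi+1-\tau)$. It is smooth in $\Omega$ by interior Schauder theory. So (5.1) holds uniformly in $\tau$ and $R$. The linear $W^{2,s}$ estimate with $s>n$ then bounds $\|w\|_{C^{1/2}}$ independently of $\tau$ and $R$.

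For large $R$ there is thus no fixed point on $\partial\mathcal D$. Since $T_0\equiv1\in\mathcal D$, the Leray–Schauder degree of $\mathrm{Id}-T_1$ on $\mathcal D$ is one. Hence a solution exists.

For general data, let $f_\ell$ be mollifications of the zero extension of $f$. Then $f_\ell\to f$ in $L^p$. In case (a), $[f_\ell^+]_q\le[f^+]_q$ by Fubini's theorem. In case (b), $f_\ell\le0$. Choose smooth $\psi_\ell\to\psi$ in $W^{2,p}$, and hence uniformly. The corresponding solutions satisfy (5.1) uniformly. Along a subsequence, $u_\ell\to u$ in $C^2(\overline\Omega)$ and $w_\ell\rightharpoonup w$ in $W^{2,p}$. The limit solves (1.1) and satisfies (5.1).

### 5.3. Fourth derivatives

It remains to deduce the $W^{4,p}$ bound from (5.1). We give the details because $p$ may be less than $n$. The point is that $W^{1,p}\subset L^{2p}$ for $p>n/2$.

Flatten a piece of the boundary by a $C^{3,1}$ diffeomorphism, and keep the names $u,\varphi$. On a half-ball the equation $\det D^2u=w^{-k}$ becomes
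$$
\log\det M=g,\qquad M_{ij}=u_{ij}+\Gamma^l_{ij}u_l .\tag{5.2}
$$
Here $\Gamma\in C^{1,1}$, $g\in W^{2,p}\subset W^{1,2p}$, and $\varphi\in W^{4,p}\subset W^{3,2p}$. The matrix $M$ is Hölder continuous and uniformly positive definite. Expanding the determinant shows that
$$
M_{nn}\text{ is a smooth function of }g\text{ and the entries }M_{ai},\ a<n.\tag{5.3}
$$
Below, $a,b<n$, and the half-ball is shrunk at each step.

Tangential difference quotients of $u$ solve uniformly elliptic linear equations with uniformly Hölder coefficients. Their right sides are bounded in $L^{2p}$ and their boundary data are bounded in $W^{2,2p}$. The boundary estimate [GT, Theorem 9.13] gives $u_a\in W^{2,2p}$. By (5.3), $u\in W^{3,2p}$.

Thus $(M^{ij})=M^{-1}\in W^{1,2p}$, and differentiating (5.2) gives
$$
M^{ij}(u_a)_{ij}=g_a-M^{ij}(\Gamma^l_{ij}u_l)_a\in W^{1,p}.
$$
Take another tangential difference quotient $\Delta^h$. The extra term $(\Delta^hM^{ij})u_{aij}$ is bounded in $L^p$, because both factors are bounded in $L^{2p}$. The same boundary estimate gives $u_{ab}\in W^{2,p}$.

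So all fourth derivatives with at least two tangential indices lie in $L^p$. Applying $\partial_b\partial_n$ to (5.3) gives $u_{bnnn}\in L^p$. Applying $\partial_n^2$ then gives $u_{nnnn}\in L^p$. In both steps the terms quadratic in $D^3u$ and $Dg$ belong to $L^p$.

In the interior the same argument works with difference quotients in all directions. Every step is quantitative, so a finite covering gives $\|u\|_{W^{4,p}(\Omega)}\le C$. ∎

## 6. Proof of Theorem 2

In parts 1 and 2, $f$ is radial and integrable. If a solution exists, it is radial by Lemma 5. Put $y(r)=u'(r)$, which is increasing with $y(0)=0$. The radial eigenvalue of $U$ is $(y/r)^{n-1}$.

Test $\partial_i(U^{ij}w_j)=f$ with radial functions in $C_c^\infty(B_1)$ that are constant near the origin. Together with $d=w^{-k}$, this gives, for almost every $r\in(0,1)$,
$$
y^{n-1}w'=F(r):=\int_0^rf(s)s^{n-1}\,ds,\qquad y^{n-1}y'=r^{n-1}w^{-k}.\tag{6.1}
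$$
Here $w$ is continuous on $[0,1]$ and locally absolutely continuous on $(0,1]$.

**Part 1.** We have $F=Ar^{n-\sigma}/(n-\sigma)>0$. So $w\le w(1)=1$, and the second equation in (6.1) gives $y(1)\ge1$. Since $y$ is increasing and $w(0)>0$, the first equation gives
$$
w(r)\ge y(r)^{1-n}\int_0^rF=cA\,r^{n+1-\sigma}y(r)^{1-n}.
$$
Substitute this into the second equation. Using
$$
n-k(n-1)=k(1-n\theta)>0,\qquad n-k(n+1-\sigma)=k(\sigma-1-n\theta)>0,
$$
we obtain
$$
\big(y^{k(1-n\theta)}\big)'\le CA^{-k}\,r^{k(\sigma-1-n\theta)-1}.
$$
Integrating over $(0,1)$ gives $1\le C(n,\theta,\sigma)A^{-k}$, which is false for large $A$.

**Part 2.** Take
$$
f=-\frac1{r^2\log(e/r)}\quad(n\ge3),\qquad f=-\frac1{r^2\log^2(e/r)}\quad(n=2).
$$
In both cases $f\in L^{n/2}(B_1)$ and $-F(r)\ge cr^{n-2}/\log(2e/r)$. Since $u\in C^2$, we have $y\le Cr$. So (6.1) gives
$$
-w'\ge\frac{c}{r\log(2e/r)}.
$$
Then $w(r)\to\infty$ as $r\to0$, a contradiction.

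**Part 3.** This is a version of an example of Wang [W]. Translate so that $\Omega=\{|x|^2<2x_n\}$. Write $x''=(x_2,\dots,x_{n-1})$, which is absent if $n=2$, and let
$$
\varphi=3\big(|x|^3+|x''|^2\big).
$$
Then $\varphi\in C^{2,1}$, and $\varphi\in W^{4,p}$ for all $p<n$.

Suppose $u$ is a solution. By the Gagliardo–Nirenberg inequality, $w\in W^{2,1}\cap L^\infty\subset W^{1,2}$. Testing $\partial_i(U^{ij}w_j)=0$ with $w-1$ gives $w\equiv1$, so $\det D^2u=1$.

Let $H=x_n^{3/2}+\frac14x_1^2x_n^{1/2}$. In $\Omega$,
$$
H_{11}>0,\qquad H_{11}H_{nn}-H_{1n}^2=\frac38-\frac{3x_1^2}{32x_n}\ge\frac3{16}.
$$
On $\partial\Omega$, $H\le\frac32x_n^{3/2}\le|x|^3$. Hence $\underline u=3(H+|x''|^2)$ is convex, satisfies $\det D^2\underline u\ge1$, and lies below $\varphi$ on $\partial\Omega$. The comparison principle gives $u\ge\underline u\ge0=u(0)$, so $u_n(0)\ge0$.

Along the boundary curve $t\mapsto(t,0,\dots,0,1-\sqrt{1-t^2})$ we have $u=O(|t|^3)$. Therefore $u_{11}(0)+u_n(0)=0$. This forces $u_{11}(0)\le0$, contradicting $D^2u(0)>0$. ∎

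## References

[CG] L. A. Caffarelli and C. E. Gutiérrez, Properties of the solutions of the linearized Monge–Ampère equation, *Amer. J. Math.* 119 (1997), 423–465.

[CW] A. Chau and B. Weinkove, Monge–Ampère functionals and the second boundary value problem, *Math. Res. Lett.* 22 (2015); arXiv:1404.2182.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[KS] D. Kinderlehrer and G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications*, Academic Press, 1980.

[L1] N. Q. Le, Global second derivative estimates for the second boundary value problem of the prescribed affine mean curvature and Abreu's equations, *Int. Math. Res. Not.* (2013); arXiv:1202.2191.

[L2] N. Q. Le, $W^{4,p}$ solution to the second boundary value problem of the prescribed affine mean curvature and Abreu's equations, *J. Differential Equations* 260 (2016); arXiv:1506.06727.

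[LN] N. Q. Le and T. Nguyen, Global $W^{1,p}$ estimates for solutions to the linearized Monge–Ampère equations, *J. Geom. Anal.* 27 (2017); arXiv:1602.02194.

[S] O. Savin, Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge–Ampère equation, *J. Amer. Math. Soc.* 26 (2013), 63–99.

[TiW] G.-J. Tian and X.-J. Wang, A class of Sobolev type inequalities, *Methods Appl. Anal.* 15 (2008), 263–276.

[TW1] N. S. Trudinger and X.-J. Wang, The affine Plateau problem, *J. Amer. Math. Soc.* 18 (2005), 253–289.

[TW2] N. S. Trudinger and X.-J. Wang, Boundary regularity for the Monge–Ampère and affine maximal surface equations, *Ann. of Math.* 167 (2008), 993–1028.

[W] X.-J. Wang, Regularity for Monge–Ampère equation near the boundary, *Analysis* 16 (1996), 101–107.
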